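\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathscr O}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cJ}{\mathscr J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Pointwise uniformity of the Iitaka fibration]
{On the pointwise uniformity of the Iitaka fibration}
\author{Claude}
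\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the recent solution of the Hacon--McKernan conjecture, a
pluricanonical system whose degree depends only on the dimension
defines the Iitaka fibration on some dense open set. We prove a version
of this statement at prescribed points, in every positive Kodaira
dimension. If $x$ lies on no rational curve of a smooth projective
$n$-fold $X$, then $|mK_X|$ is free at $x$ and defines the Iitaka
fibration near $x$ whenever $m$ is divisible by $m_n\mu_x$. Here $m_n$
depends only on $n$, and $\mu_x$ is the multiplicity at $x$ of the
fiber through $x$. Neither the hypothesis nor the factor $\mu_x$ can be
dropped. The proof gives a lower bound for Seshadri constants on the
canonical model which involves only the dimension and the index at the
given point.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
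%%%%%%%%%%%%%%%%%%%%%%%%

The following theorem was conjectured by Hacon and McKernan
\cite{hm06}. It was proved in \cite{o2}, and again by Hu, Liu and Shen
\cite{hls}.

\begin{thm}\label{thm:0}
For every $n$ there is an integer $m>0$ such that, for every smooth
complex projective $n$-fold $X$ with $\kappa(X)\geq0$, the
pluricanonical map $\varphi_{mK_X}$ is birationally equivalent to the
Iitaka fibration.
\end{thm}

The case of general type is due to Hacon--McKernan, Takayama and Tsuji
\cite{hm06,ta06,ts}. In intermediate Kodaira dimension, bounds
involving invariants of the general fiber had been found by
Fujino--Mori \cite{fm} over a curve, by Viehweg--Zhang \cite{vz} over a
surface, by Pacienza \cite{pa} for fibrations of maximal variation over
a non-uniruled base whose fiber has a good minimal model, and by
Birkar--Zhang \cite{bz} in general.

All these results concern the generic point. They do not say whether a
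given point is a base point of $|mK_X|$, or whether a given curve is
contracted. Koll\'ar's effective base point freeness \cite{ko93} does
apply at every point of a minimal model, but in a degree which depends
on the global Cartier index, and this index is unbounded from dimension
three on. Our aim is to locate the points at which uniformity can fail.
We show that there are only two causes, rational curves and multiple
fibers, and we measure the effect of the second.

To state the result, let $X$ be smooth projective with
$\kappa=\kappa(X)>0$, and let
$$
 f:X\dra Z=\Proj\bigoplus_{m\geq0}H^0(X,mK_X)
$$
be the map to the canonical model. Let $\cF_m$ be the direct image on
$Z$ of the $m$-canonical sheaf of any smooth model resolving $f$, so
that $H^0(Z,\cF_m)=H^0(X,mK_X)$. If $x\in X$ lies on no rational curve,
then $f$ is defined and equidimensional at $x$ (see
\S\ref{ss:iitaka}). We define the \emph{multiplicity} $\mu_x$ of the
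fiber at $x$ as the least degree of a finite map of germs
$f|_S:(S,x)\to(Z,f(x))$, where $S\subset X$ is smooth of dimension
$\kappa$. Thus $\mu_x=1$ exactly when $Z$ is smooth at $f(x)$ and $f$
is a submersion at $x$.

\begin{thm}\label{thm:main}
For every $n$ there are positive integers $c_n$ and $m_n$ with the
following property. Let $X$ be a smooth complex projective $n$-fold of
positive Kodaira dimension, and let $X^\circ$ be the set of points of
$X$ which lie on no rational curve.
\begin{enumerate}
\item[(i)] Let $x\in X^\circ$, and let $m>0$ be divisible by
$m_n\mu_x$. Then $|mK_X|$ is free at $x$, and near $x$ the map
$\varphi_{mK_X}$ is the composition of $f$ with an embedding of the
analytic germ $(Z,f(x))$. If $y\in X^\circ$, $f(y)\neq f(x)$, and
$m_n\mu_y$ also divides $m$, then
$\varphi_{mK_X}(x)\neq\varphi_{mK_X}(y)$.
\item[(ii)] Let $x_1,\dots,x_s\in X^\circ$ have distinct images
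$z_1,\dots,z_s$, and let $k_1,\dots,k_s\geq0$ be integers. Then the map
$$
 H^0(X,mK_X)\longrightarrow
 \bigoplus_i \cF_m/\fm_{z_i}^{k_i+1}\cF_m
$$
is surjective for every integer $m\geq c_n\sum_i(k_i+1)\mu_{x_i}$.
\end{enumerate}
\end{thm}

In particular, every base point of $|m_nK_X|$ lies on a rational curve
or is a critical point of the Iitaka fibration. Both possibilities occur,
whatever the choice of $m_n$ (Examples \ref{ex:mult} and \ref{ex:rat}).
No bound is assumed on the Iitaka volume, on the Cartier index of a
minimal model, or on the multiplicities of the other fibers.

We deduce Theorem \ref{thm:main} from a statement which also covers
singular points, and fibers swept out by rational curves. Let now $X$
be a projective klt variety with $K_X$ semiample, and write
$K_X\sim_\Q f^*H$, where $f:X\to Z$ is a contraction and $H$ is ample.
The \emph{index} $r_z$ of $z\in Z$ is the least $r>0$ such that $rK_X$
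is linearly equivalent to zero over a neighborhood of $z$. The Seshadri
constant $\eps(H;z)$ is the infimum of $H\cdot C/\mult_zC$ over the
curves $C\subset Z$ through $z$.

\begin{thm}\label{thm:sesh}
For every $n$ and every $\delta>0$ there is $c=c(n,\delta)>0$ with the
following property. Let $f:X\to Z$ be as above, with $\dim X=n$ and
$\dim Z>0$. Suppose that $z\in Z$ satisfies one of the conditions:
\begin{enumerate}
\item[(a)] some point of $f^{-1}(z)$ lies on no rational curve of $X$;
\item[(b)] $z$ lies on no rational curve $C\subset Z$ with
$H\cdot C<\delta/r_z$.
\end{enumerate}
Then $\eps(H;z)\geq c/r_z$.
\end{thm}

The proof uses the method of Angehrn and Siu \cite{as} on $Z$, so the
problem is to bound from below the volume of $N=r_zH$ on a log
canonical center $W$ through $z$. At a very general point one does this
by induction, because $W$ moves in a covering family. Here $W$ may be
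rigid and far from general type, and $N|_W$ may have arbitrarily large
denominators away from $z$. In case (a), $W$ may even be rational. We
proceed in three steps.

First, a denominator $\rho$ of $N|_W$ forces a coefficient at least
$1-1/\rho$ in the adjunction formula (Proposition \ref{prop:adj}).
Second, if $x\in f^{-1}(z)$ lies on no rational curve, then
\emph{every} log canonical center which meets this fiber passes through
$x$ (Lemma \ref{lem:through}). This yields a non-uniruled variety
fibered over $W$ with connected fibers. Third, the canonical bundle
formula of that fibration supplies the positivity which $K_W$ lacks,
while the adjunction coefficients leave enough room to round $N|_W$ up
to an integral divisor. Birkar's theorem on polarized varieties
\cite{bi} then gives the volume bound.

The closest earlier results are the following. Takayama \cite{ta08} and
Boucksom--Broustet--Pacienza \cite{bbp} prove the uniruledness of
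asymptotic base loci of adjoint divisors, with no control on the
degree. Bauer and Szemberg \cite{bs} bound from below, at every point,
the Seshadri constants of ample adjoint \emph{Cartier} divisors on
smooth varieties. Dutta and Murayama \cite{dm} use Seshadri constants
to generate twisted direct images of pluricanonical sheaves at general
points. The use of the different to control the restriction of a Weil
divisor to a center comes from Birkar \cite[\S3]{bi}, who applies it to
covering families of centers. The proof of Lemma \ref{lem:through}
follows the pattern of \cite{ka} and \cite{hm07}.

We do not give a new proof of Theorem \ref{thm:0}. Theorem
\ref{thm:main} and case (a) of Theorem \ref{thm:sesh} rely on results
from the preprints \cite{o1,o2,o3,hls}, which are collected in Theorem
\ref{thm:inputs}. Case (b) is independent of them. Our constants are
not explicit.

%%%%%%%%%%%%%%%%%%%%%%%%
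\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notation and conventions}
The ground field is $\mathbf C$. For pairs and the minimal model
program (MMP) we follow \cite{km}. A \emph{contraction} is a projective
surjective morphism of normal varieties with connected fibers. We often
use the following fact. If $h$ is a contraction and a $\Q$-divisor
$E\sim_\Q h^*A$ is either effective or vertical, then $E=h^*A'$ for
some $A'\sim_\Q A$. Indeed, a rational function without poles on the
generic fiber comes from the base.

For a $\Q$-divisor $N$ on a normal variety and a prime divisor $P$, let
$\rho_P=\rho_P(N)\geq1$ be the denominator of the coefficient
$\ord_PN$. We put
$$
 \Delta(N)=\sum_P\Big(1-\frac1{\rho_P}\Big)P .
$$
Suppose that $h$ is a surjective morphism of normal varieties, and that
a prime divisor $Q$ dominates $P$ and has multiplicity $e$ in $h^*P$.
Then $\ord_Qh^*N=e\ord_PN$, and therefore
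\begin{equation}\label{eq:den}
 \rho_P(N)\leq e\,\rho_Q(h^*N).
\end{equation}

In a polarized projective variety, the union of the rational curves of
degree less than a given number is closed. Hence the union of all
rational curves is a countable union of closed sets, and every point of
a uniruled projective variety lies on a rational curve.

\subsection{Iitaka fibration}\label{ss:iitaka}
Let $X$ be as in Theorem \ref{thm:main}. By Theorem
\ref{thm:inputs}(1) below, some MMP $X\dra X'$ ends with $K_{X'}$
semiample. The exceptional locus of each extremal contraction is
covered by rational curves \cite[Theorem 1]{ka}. So $X\dra X'$ is an
isomorphism near each $x\in X^\circ$, and the image of $x$ lies on no
rational curve of $X'$. We may therefore work on $X'$.

\emph{From now on, unless otherwise stated, $f:X\to Z$ and $H$ are as
in Theorem \ref{thm:sesh}, $\kappa=\dim Z$, and
$\cF_m=f_*\cO_X(mK_X)$.}

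By \cite[Theorem 2]{ka}, the locus where the fibers of $f$ have local
dimension greater than $n-\kappa$ is covered by rational curves. So if
$x$ lies on no rational curve, $f$ is equidimensional at $x$. Since $Z$
is normal, the going-down theorem shows that every subvariety of $Z$
through $f(x)$ is dominated by a subvariety of $X$ through $x$. A very
general point of the latter lies on no rational curve. This proves:

\begin{lem}\label{lem:open}
If $z$ satisfies condition {\rm(a)}, so does a very general point of
any subvariety of $Z$ through $z$.
\end{lem}

If $r_z$ divides $r$, there is a rational $r$-canonical form on $X$
with no zeros or poles over a neighborhood of $z$. Its divisor is a
pull-back, so we get a $\Q$-divisor $N$ on $Z$ with
\begin{equation}\label{eq:N}
 N\sim_\Q rH,\qquad z\notin\Supp N,\qquad
 f^*N\ \text{integral},\qquad f^*N\sim rK_X .
\end{equation}
For fixed $r$, the linear equivalence class of $N$ does not depend on
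$z$, and $\cF_{\ell r}\simeq\cO_Z(\lfloor\ell N\rfloor)$ for all
$\ell>0$.

\subsection{Singularities of pairs and centers}\label{ss:centers}
Let $D$ be an effective $\Q$-Cartier $\Q$-divisor on $Z$. We say that
$D$ is \emph{lc} (resp.\ \emph{klt}) \emph{at $z$} if $(X,f^*D)$ is lc
(resp.\ klt) along $f^{-1}(z)$. Over the open set where $D$ is lc, the
images of the lc centers of $(X,f^*D)$ are called the \emph{centers} of
$D$; we identify them with their closures. On this open set there are
finitely many centers, and the intersection of two of them is a union
of centers \cite[Corollary 4.41]{ko13}. So if $D$ is lc but not klt at
$z$, there is a unique minimal center through $z$.

To treat the first step of the induction together with the others, we
agree that, when $D=0$, the variety $X$ is an lc center and $Z$ is a
center.

\begin{lem}\label{lem:cut}
Let $D$ be lc at $z$, and let $W$ be a center of $D$ through $z$, of
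dimension $k>0$. Let $A$ be an ample $\Q$-divisor on $Z$ with
$A^k\cdot W>k^k$. Then there is an effective $D'\sim_\Q A$ such that
$W\not\subset\Supp D'$ and $D+D'$ is not lc at $z$.
\end{lem}

\begin{proof}
This is the argument of \cite{as}; compare \cite[\S6]{ko97}. Take
$\ell$ large and divisible, so that $H^0(Z,\ell A)\to H^0(W,\ell A)$ is
onto and the target has dimension greater than $\binom{k\ell+k}{k}$. Let
$\Lambda\subset H^0(Z,\ell A)$ be a complement to the kernel. By the
semicontinuity of log canonicity and the properness of $f$, the set
$$
 I=\{(w,[\sigma])\in W\times\PP(\Lambda):
 D+\tfrac1\ell\divi\sigma\text{ is not lc at }w\}
$$
is closed. It suffices to show that $I$ dominates $W$.

On a log resolution of $(X,f^*D)$, let $E$ be a divisor of log
discrepancy zero mapping onto $W$. If $D=0$, let $E$ be the resolution
itself. Let $y\in E$ be a general point and $w\in W$ its image. Some
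nonzero $\sigma\in\Lambda$ vanishes on $W$ to order greater than
$k\ell$ at $w$. Near $y$, the pull-back of $\frac1\ell\divi\sigma$ to
$E$ has multiplicity greater than $k$ along the fiber over $w$, which
has codimension $k$. So it is not lc at $y$, and $(w,[\sigma])\in I$ by
adjunction.
\end{proof}

\subsection{Vanishing}
We use Koll\'ar's vanishing theorem in the following form.

\begin{thm}[{\cite[Corollary 10.15]{ko95}}]\label{thm:van}
Let $g:Y\to S$ be a surjective morphism of projective varieties, with
$Y$ smooth. Let $L$ be a $\Q$-divisor on $Y$ whose fractional part has
simple normal crossing support. If $L\sim_\Q g^*A$ with $A$ nef and
big, then $H^i(S,g_*\cO_Y(K_Y+\lceil L\rceil))=0$ for all $i>0$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positivity and uniformity results}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The canonical bundle formula}\label{ss:cbf}
Let $h:T\to U$ be a contraction of projective varieties. Let
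$\Delta_T\geq0$ be a $\Q$-divisor such that $(T,\Delta_T)$ is lc over
the generic point of $U$ and $K_T+\Delta_T\sim_\Q h^*D_0$. For a prime
divisor $P$ on a birational model $U'\to U$, let $t_P$ be the log
canonical threshold of the pull-back of $P$, over the generic point of
$P$, with respect to the crepant pull-back of $(T,\Delta_T)$. It may be
negative if $(T,\Delta_T)$ is not lc. The \emph{moduli part} $M_{U'}$
is defined by the equality
\begin{equation}\label{eq:cbf}
 D_0|_{U'}=K_{U'}+\sum_P(1-t_P)P+M_{U'} ,
\end{equation}
where $K_{U'}$ is the divisor of a fixed rational top form.

On a sufficiently high smooth model, $M_{U'}$ is nef, its pull-back is
the moduli part on every higher model, and it is $\Q$-linearly
equivalent to an effective divisor \cite{am,fg}. It is even semiample
\cite{bfmt}. In particular $M_U$ is $\Q$-linearly equivalent to an
effective divisor.

\subsection{Uniform bounds}

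\begin{thm}\label{thm:inputs}
For every $n$ there is an integer $p=p(n)>0$ such that the following
hold for varieties $R$ of dimension at most $n$.
\begin{enumerate}
\item A smooth projective variety $R$ which is not uniruled has a good
minimal model.
\item Such a variety has a nonzero global $p$-canonical form.
\item Let $h:R\to U$ be a contraction of projective varieties, with $R$
klt and $\dim U>0$. Let $\eta$ be a rational $p$-canonical form on $R$
such that $\divi\eta=h^*(pD_0)$, with $D_0$ $\Q$-Cartier. Then, in
\eqref{eq:cbf}, $pM_{U'}$ is Cartier on every sufficiently high model
$U'$.
\end{enumerate}
\end{thm}

In (1) and (2), $K_R$ is pseudo-effective by \cite{bdpp}. Statement (1)
is then \cite[Theorem 11.1]{o1}, and (2) is \cite[Theorem 1.1]{o2} or
\cite[Theorem 1.1(ii)]{hls}. Statement (3) is
\cite[Theorem 1.7(i)]{hls}; see also \cite{o3}.

Finally we need Birkar's effective birationality theorem, in the
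version for non-integral divisors which is described after
\cite[Theorem 1.1]{bi} and proved in \cite[\S4]{bi}. We only use the
resulting volume bound.

\begin{thm}[Birkar]\label{thm:birkar}
For every $k$ and every $\epsilon>0$ there is $v>0$ with the following
property. Let $W$ be a projective $\epsilon$-lc variety of dimension
$k$, and let $G$ be a nef and big $\Q$-divisor with $G-K_W$
pseudo-effective. Assume that $G=E+F$, where $E$ is integral and
pseudo-effective, and all nonzero coefficients of $F$ are at least $1$.
Then $\vol(G)\geq v$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Log canonical centers through a given fiber}
%%%%%%%%%%%%%%%%%%%%%%%%

In this section $z$, $r$ and $N$ are as in \eqref{eq:N}, and
$D\sim_\Q tN$ is effective and lc at $z$. If $U\to Z$ is a morphism
whose image contains $z$, we denote by $N_U$ the pull-back of $N$. It is
a well-defined $\Q$-divisor, because $z\notin\Supp N$.

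\subsection{Adjunction with denominators}

\begin{prop}\label{prop:adj}
Let $V$ be an lc center of $(X,f^*D)$ such that $W=f(V)$ contains $z$
and has positive dimension. Let $U$ be the normalization of either $V$
or $W$. Then there is a $\Q$-divisor $\Omega\geq0$ on $U$ such that
$$
 K_U+\Delta(N_U)+\Omega\sim_\Q\Big(t+\frac1r\Big)N_U .
$$
\end{prop}

\begin{proof}
\emph{Step 1.} We construct a normal projective variety $T$ mapping
onto $V$, and a pair $(T,\Delta_T)$ which is lc over the generic point
of $W$, such that
\begin{equation}\label{eq:T}
 K_T+\Delta_T\sim_\Q\Big(t+\frac1r\Big)N_T,\qquad
 \Delta_T\geq\Delta(N_T).
\end{equation}
If $D=0$ we take $(T,\Delta_T)=(X,0)$; recall that $f^*N$ is integral.

Otherwise let $X_1\to X$ be a dlt blow-up of $(X,f^*D)$
\cite[Theorem 10.4]{fu}, and let $K_{X_1}+\Delta_1$ be the pull-back of
$K_X+f^*D$. Thus $X_1$ is $\Q$-factorial, every exceptional divisor has
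coefficient at least $1$ in $\Delta_1$, and $(X_1,B_1)$ is dlt, where
$B_1$ is obtained from $\Delta_1$ by lowering to $1$ the coefficients
greater than $1$. After passing to a higher crepant dlt model of
$(X_1,B_1)$, we may assume that some component $T$ of $\Delta_1$ has
coefficient $1$ and maps onto $V$. It is normal. Define
$\Delta_T\geq0$ by $K_T+\Delta_T=(K_{X_1}+\Delta_1)|_T$. Only the
inequality in \eqref{eq:T} needs proof.

Let $Q\subset T$ be a prime divisor. If $Q$ lies on another component
of $\lfloor B_1\rfloor$, its coefficient in $\Delta_T$ is at least $1$.
If not, then $N_{X_1}$ is integral near the generic point of $Q$: its
coefficient along $T$ is zero, and the other divisors containing $Q$
are not exceptional. Since $(X_1,T)$ is plt, it has a cyclic quotient
singularity of some order $j\geq1$ at the generic point of $Q$. The
coefficient of $Q$ in the different of $(X_1,T)$ is $1-1/j$, and
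$jN_{X_1}$ is Cartier at that point (see \cite[\S\S3.3 and 4.1]{ko13}).
So $\rho_Q(N_T)\leq j$, which proves \eqref{eq:T}.

\emph{Step 2.} Let $T\to\widetilde U\to U$ be the Stein factorization.
We apply \S\ref{ss:cbf} to $T\to\widetilde U$. Given a prime divisor
$P\subset\widetilde U$, choose a prime divisor $Q\subset T$ dominating
it, with multiplicity $e$. By \eqref{eq:T} and \eqref{eq:den},
$$
 t_P\leq\frac{1-\ord_Q\Delta_T}{e}\leq\frac1{e\rho_Q}
 \leq\frac1{\rho_P}.
$$
The moduli part is $\Q$-linearly equivalent to an effective divisor, so
the proposition holds with $\widetilde U$ in place of $U$.

For the finite morphism $q:\widetilde U\to U$, the ramification formula
and \eqref{eq:den} give
$$
 K_{\widetilde U}+\Delta(N_{\widetilde U})\geq q^*(K_U+\Delta(N_U)).
$$
We conclude by pushing forward and dividing by $\deg q$.
\end{proof}

\subsection{Centers and rational curves}

\begin{lem}\label{lem:through}
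Let $D$ be lc at $w\in Z$, and let $x\in f^{-1}(w)$ be a point on no
rational curve. Then every lc center $V$ of $(X,f^*D)$ which meets
$f^{-1}(w)$ contains $x$. The same holds after base change to an
\'etale neighborhood of $w$.
\end{lem}

\begin{proof}
We only use that $f$ is a contraction of quasi-projective varieties,
that $X$ is klt, and that $K_X$ is $\Q$-linearly trivial over $Z$. So
the argument also proves the last assertion. We may assume that
$D\neq0$ and, shrinking $Z$, that $(X,f^*D)$ is lc.

Let $T$ be a divisor over $X$ with log discrepancy zero and center $V$.
For small rational $\epsilon>0$ the pair $(X,(1-\epsilon)f^*D)$ is klt,
and $T$ has log discrepancy less than $1$. By
\cite[Corollary 1.4.3]{bchm}, this pair has a $\Q$-factorial crepant
model $(X_1,\Delta_1)$, with $\Delta_1\geq0$, on which $T$ is a divisor.
Its coefficient $b$ in $\Delta_1$ is positive.

The pair $(X_1,\Delta_1-bT)$ is klt, and its log canonical divisor is
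$\Q$-linearly equivalent over $Z$ to $-bT$. Since $T$ is vertical, this
divisor is relatively trivial over a dense open subset of $Z$. By
\cite[Theorem 1.1 and Corollary 2.9]{hx}, an MMP over $Z$ ends with a
good minimal model $X_2$. Each step is $T$-positive, so $T$ is not
contracted. Let $T_2\subset X_2$ be its transform, and let
$f_2:X_2\to Z_2$ be the contraction over $Z$ defined by $-T_2$.

The morphism $Z_2\to Z$ is birational, and $T_2=f_2^*\Gamma$, where
$\Gamma$ is effective and $-\Gamma$ is ample over $Z$. The image of
$\Gamma$ is $f(V)$, which contains $w$. By
\cite[Lemma 3.39(2)]{km}, $\Supp\Gamma$ contains the whole fiber of
$Z_2$ over $w$. Therefore $T_2$ contains the whole fiber of $X_2$ over
$w$.

Let $Y$ be a common resolution of $X$ and $X_2$. Choose a point of $Y$
above $x$, and let $x_2\in T_2$ be its image. The fiber $\Phi$ of
$Y\to X_2$ over $x_2$ is rationally chain connected, because $X_2$ is
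klt \cite{hm07}. Its image in $X$ contains $x$, so it is reduced to
$x$. But $\Phi$ meets the strict transform of $T_2$, whose image in $X$
is $V$. Hence $x\in V$.
\end{proof}

\begin{prop}\label{prop:V}
Suppose that $z$ satisfies {\rm(a)}, and let $W$ be a center of $D$
through $z$. Then there is an lc center $V$ of $(X,f^*D)$, with
$f(V)=W$, which is not uniruled and such that the morphism of
normalizations $V^\nu\to W^\nu$ is a contraction.
\end{prop}

\begin{proof}
Let $x\in f^{-1}(z)$ lie on no rational curve, and let $V$ be minimal
among the lc centers mapping onto $W$. By Lemma \ref{lem:through} we
have $x\in V$. So $V$ is not uniruled, and a very general point $y\in V$
lies on no rational curve of $X$.

Put $w=f(y)$. Over a neighborhood of $w$ the pair is lc and $V$ is a
minimal lc center, so $V$ is normal there \cite[Theorem 9.1]{fu}. The
finite part of the Stein factorization of $V\to W$ is \'etale over $w$,
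say of degree $d$. Over a suitable \'etale neighborhood of $w$ in $Z$,
the center $V$ splits into $d$ disjoint lc centers, each of which meets
the fiber over $w$. They all contain $y$ by Lemma \ref{lem:through}, so
$d=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounding the volumes of the centers from below}
%%%%%%%%%%%%%%%%%%%%%%%%

For an integer $r>0$, let $Z_a(r)$ be the set of points $z$ which
satisfy (a) and have $r_z\mid r$. Let $Z_b(r)$ be the set of points $z$
which lie on no rational curve $C\subset Z$ with $rH\cdot C<\delta$ and
have $r_z\mid r$. The next statement is the core of the paper. Note that
its bound does not depend on $r$.

\begin{thm}\label{thm:key}
For all $n$, $\delta$ and $t_0$ there is $v=v(n,\delta,t_0)>0$ with the
following property. Let $z\in Z_a(r)\cup Z_b(r)$, and let $N$ be as in
\eqref{eq:N}. Let $D\sim_\Q tN$, with $t\leq t_0$, be effective and lc
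at $z$. Then $N^k\cdot W\geq v$ for every center $W$ of $D$ through $z$
of dimension $k>0$.
\end{thm}

\subsection{A rounding lemma}

\begin{lem}\label{lem:round}
Let $k,p$ be positive integers and $s,\gamma\geq0$ rational numbers.
There is $v=v(k,p,s,\gamma)>0$ with the following property.

Let $A$ be an ample $\Q$-divisor on a normal projective variety $W$ of
dimension $k$, and let $\pi:W'\to W$ be a resolution. Let $\Sigma$ be
the sum of the exceptional divisors and of the strict transforms of the
prime divisors $P$ with $\rho_P(A)\geq2p$. Let $M$ be a nef
$\Q$-divisor on $W'$ with $pM$ integral. Let $B$ be a divisor on $W'$
with coefficients in $\{0,\frac1p,\dots,\frac{p-1}p\}$ such that
$B+\Sigma$ has simple normal crossing support. Let $B^+$ have
coefficient $1-\frac1{2p}$ along $\Sigma$ and agree with $B$ elsewhere.
Assume that
\begin{enumerate}
\item $K_{W'}+B+M+s\pi^*A$ is pseudo-effective;
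\item $\gamma A-\pi_*(K_{W'}+B^++M)$ is $\Q$-linearly equivalent to an
effective divisor.
\end{enumerate}
Then $A^k\geq v$.
\end{lem}

\begin{proof}
Fix a multiple $q>s$ of $(2p)!$, and put
$$
 L=K_{W'}+B+M+q\pi^*A,\qquad G=L+(B^+-B).
$$
By (1), $L$ and $G$ are big. By (2),
\begin{equation}\label{eq:upper}
 \vol(G)\leq\vol(\pi_*G)\leq(\gamma+q)^kA^k .
\end{equation}
The divisor $pL$ is integral outside $\Sigma$. The divisor $B^+-B$ is
supported on $\Sigma$, where its coefficients are at least
$\frac1{2p}$. Hence
\begin{equation}\label{eq:dec}
 4pG=\lceil4pL\rceil+F,
\end{equation}
where all nonzero coefficients of $F$ are greater than $1$.

The pair $(W',B^+)$ is $\frac1{2p}$-lc, and $M+q\pi^*A$ is nef and big.
So there is an effective $\Theta\sim_\Q M+q\pi^*A$ such that
$(W',B^++\Theta)$ is $\frac1{4p}$-lc. The log canonical divisor of this
pair is $\Q$-linearly equivalent to $G$. By \cite{bchm} the pair has a
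$\Q$-factorial minimal model $W''$.

The variety $W''$ is $\frac1{4p}$-lc. The push-forward $G''$ of $G$ is
nef and big, $\vol(G'')=\vol(G)$, and $4pG''-K_{W''}$ is
pseudo-effective. Pushing forward \eqref{eq:dec}, we see that Theorem
\ref{thm:birkar} applies to $4pG''$. So $\vol(G)$ is bounded from below
in terms of $k$ and $p$, and \eqref{eq:upper} gives the result.
\end{proof}

We now prove Theorem \ref{thm:key} by applying the lemma to the
normalization $W^\nu$ and to $A=N_{W^\nu}$. We may assume that $t_0$ is
an integer, and we take $\gamma=t_0+1$.

\subsection{The case $z\in Z_b(r)$}
Take $p=1$, $B=M=0$, an integer $s\geq2n/\delta$, and a log resolution
$\pi:W'\to W^\nu$ of $(W^\nu,\Supp A)$. Then $\pi_*B^+\leq\Delta(A)$, so
hypothesis (2) follows from Proposition \ref{prop:adj} with $U=W^\nu$.

Suppose that (1) fails. By \cite{bdpp}, $W'$ is covered by curves
$\Gamma$ with $-K_{W'}\cdot\Gamma>s\,\pi^*A\cdot\Gamma$. By the theorem
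of Miyaoka and Mori \cite{mm}, a general point of $W'$ then lies on a
rational curve $C$ with
$$
 \pi^*A\cdot C\leq 2k\,\frac{\pi^*A\cdot\Gamma}{-K_{W'}\cdot\Gamma}
 <\frac{2k}{s}\leq\delta .
$$
So every point of $W$ lies on a rational curve of $N$-degree less than
$\delta$. This contradicts $z\in Z_b(r)$. Hence Lemma \ref{lem:round}
applies.

\subsection{The case $z\in Z_a(r)$}
Let $p=p(n)$ be as in Theorem \ref{thm:inputs}. Let $V$ be given by
Proposition \ref{prop:V}, put $U=V^\nu$, and let $g:U\to W^\nu$ be the
induced contraction. A resolution $R$ of $U$ is not uniruled, so it
carries a nonzero global $p$-canonical form $\eta$. We shall compare
two divisors on the base which are attached to $\eta$.

\smallskip
\emph{The divisor given by adjunction.} By Proposition \ref{prop:adj},
the effective divisor $\frac1p\divi_U\eta+\Delta(N_U)+\Omega$ is
$\Q$-linearly equivalent to $(t+\frac1r)g^*A$. Therefore
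\begin{equation}\label{eq:A'}
 \tfrac1p\divi_U\eta+\Delta(N_U)+\Omega=g^*A',\qquad
 0\leq A'\sim_\Q\Big(t+\frac1r\Big)A .
\end{equation}
In particular $\divi_U\eta$ is vertical. So the canonical divisor of
the generic fiber of $g$ is torsion, and the generic fiber of
$R\to W^\nu$ has Kodaira dimension zero.

\smallskip
\emph{The divisor given by the canonical bundle formula.} By Theorem
\ref{thm:inputs}(1) and \cite[Theorem 2.12]{hx}, $R$ has a good minimal
model $R_1$ over $W^\nu$. Let $h:R_1\to W_1$ be the contraction over
$W^\nu$ defined by $K_{R_1}$. The morphism $W_1\to W^\nu$ is
birational, and $\divi_{R_1}\eta=h^*(pD_0)$ for a $\Q$-Cartier divisor
$D_0\geq0$.

Apply \S\ref{ss:cbf} to $h$, with zero boundary. Choose a smooth model
$W'\to W_1$ so high that the moduli part $M=M_{W'}$ is nef, that $pM$
is Cartier (Theorem \ref{thm:inputs}(3)), and that the union of
$\Sigma$ and of the support of $\sum(1-t_P)P$ has simple normal
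crossings. For a prime divisor $P\subset W'$ put
$$
 w_P=\ord_PD_0+t_P .
$$
Formula \eqref{eq:cbf} becomes $K_{W'}+M=\sum_P(w_P-1)P$, which shows
that $w_P\in\frac1p\ZZ$. Moreover $w_P>0$, because $D_0\geq0$ and $R_1$
is klt. So the divisor
$$
 B=\sum_P\max(0,1-w_P)\,P
$$
has coefficients in $\{0,\frac1p,\dots,\frac{p-1}p\}$. Its support is
contained in that of $\sum(1-t_P)P$. We have
\begin{equation}\label{eq:eff}
 K_{W'}+B+M=\sum_P\max(w_P-1,0)\,P\geq0,
\end{equation}
so hypothesis (1) of Lemma \ref{lem:round} holds with $s=0$.

\smallskip
\emph{Comparison.} Let $P$ be a prime divisor on $W^\nu$, which we
identify with its strict transform on $W'$. Let $Q\subset U$ be a prime
divisor dominating $P$, with multiplicity $e$. The log discrepancy of
$Q$ with respect to $R_1$ equals $1+\frac1p\ord_Q\eta-e\ord_PD_0$. By
the definition of $t_P$ it is at least $et_P$. In other words,
$$
 1+\tfrac1p\ord_Q\eta\geq ew_P .
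$$
Taking the coefficient of $Q$ in \eqref{eq:A'} we obtain
$$
 e\ord_PA'\geq\tfrac1p\ord_Q\eta+1-\frac1{\rho_Q(N_U)}
 \geq ew_P-\frac1{\rho_Q(N_U)} .
$$
By \eqref{eq:den}, this gives
$$
 \ord_PA'\geq w_P-\frac1{\rho_P(A)} .
$$
If $P\subset\Sigma$, the right-hand side is at least $w_P-\frac1{2p}$,
which is the coefficient of $P$ in $K_{W'}+B^++M$. If
$P\not\subset\Sigma$, that coefficient is $\max(w_P-1,0)$ by
\eqref{eq:eff}, and it is again at most $\ord_PA'$, since $A'\geq0$.
Thus
$$
 \pi_*(K_{W'}+B^++M)\leq A',
$$
where $\pi:W'\to W^\nu$ is the natural morphism. Hypothesis (2)
follows, and Lemma \ref{lem:round} completes the proof of Theorem
\ref{thm:key}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Separation of points and jets}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Theorem \ref{thm:sesh}}
If $r_z$ divides $r$, the sheaf $\cF_{\ell r}$ is invertible near $z$,
so we can speak of the vanishing of its sections at $z$.

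\begin{prop}\label{prop:sep}
There is an integer $\ell=\ell(n,\delta)>0$ such that, for every $r$,
the sheaf $\cF_{\ell r}$ is globally generated at each point of
$Z_a(r)\cup Z_b(r)$, and its sections separate any two distinct points
of this set.
\end{prop}

\begin{proof}
Let $N\sim_\Q rH$. Below, ``bounded'' means bounded in terms of $n$ and
$\delta$.

\emph{Step 1: cutting down a center.} Let $z\in Z_a(r)\cup Z_b(r)$, and
let $D\sim_\Q tN$, with $t$ bounded, be lc but not klt at $z$. We claim
that, by adding to $D$ an effective divisor $\Q$-linearly equivalent to
a bounded multiple of $N$, we can arrange that $D$ is lc at $z$ and
that $\{z\}$ is a center.

Let $W$ be the minimal center through $z$, and suppose that $\dim W>0$.
Theorem \ref{thm:key} and Lemma \ref{lem:cut} give an effective
$D'\sim_\Q\tau N$, with $\tau$ bounded, such that
$W\not\subset\Supp D'$ and $D+D'$ is not lc at $z$. Let $\lambda<1$ be
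the largest number for which $D+\lambda D'$ is lc at $z$. Then $W$ is
still a center of $D+\lambda D'$, and another center through $z$ is
contained in $\Supp D'$. By \S\ref{ss:centers}, the new minimal center
is strictly contained in $W$. The claim follows after at most $n$ such
steps.

\emph{Step 2: two points.} Let $z_1\neq z_2$ be points of
$Z_a(r)\cup Z_b(r)$. Apply Theorem \ref{thm:key} and Lemma
\ref{lem:cut} at each of them, with $D=0$ and $W=Z$. Add the two
divisors obtained, and scale the sum down. After exchanging the points
if necessary, we get $D\sim_\Q tN$, with $t$ bounded, which is lc at
$z_1$ and is klt at neither point. By Step 1 we may assume that
$\{z_1\}$ is a center.

Suppose that $D$ is lc at $z_2$. We then apply Step 1 at $z_2$, and add
an effective divisor $\Q$-linearly equivalent to $N$ which contains
$z_1$ but not $z_2$. The result is not lc at $z_1$, and we exchange the
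names of the two points. So in all cases we may assume that $D$ is lc
at $z_1$, that $\{z_1\}$ is a center, and that $D$ is not lc at $z_2$.

Take $j\geq2$ with $jN$ very ample, and let $A$ be a general member of
$|jN|$ through $z_1$. Replace $D$ by $(1-\epsilon)D+\frac1jA$, with
$\epsilon>0$ small and rational. The new divisor is not klt at $z_1$ or
at $z_2$. By Bertini's theorem it is klt on a punctured neighborhood of
$z_1$. We still have $D\sim_\Q tN$ with $t$ bounded.

\emph{Step 3: vanishing.} Choose $\ell$, depending only on $n$ and
$\delta$, with $\ell>t+1$, and put $m=\ell r$. Let $\sigma:Y\to X$ be a
log resolution of $(X,\Supp K_X+f^*D)$, and put $g=f\circ\sigma$ and
$$
 \cJ=g_*\cO_Y\big(K_Y+\lceil\sigma^*((m-1)K_X-f^*D)\rceil\big)
 \subset\cF_m .
$$
Since $(m-1)K_X-f^*D\sim_\Q(\ell-\frac1r-t)f^*N$, Theorem
\ref{thm:van} gives $H^1(Z,\cJ)=0$.

Near $z_1$ and $z_2$ the sheaf $\cF_m$ is trivial, and $\cJ$ is the
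direct image of the multiplier ideal of $(X,f^*D)$. There $\cJ$ is an
ideal sheaf, whose zero set is the locus where $D$ is not klt. So the
support of $\cF_m/\cJ$ contains $z_2$ and has $z_1$ as an isolated
point. It follows that some global section of $\cF_m$ vanishes at $z_2$
and not at $z_1$.

The same argument with a single point $z$ gives a section which does
not vanish at $z$. So $\cF_m$ is generated at both $z_1$ and $z_2$, and
its sections separate them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sesh}]
Put $r=r_z$, so that $z\in Z_a(r)\cup Z_b(r)$, and let $C$ be a curve
through $z$. The condition $r_w\mid r$ is open in $w$, and $Z_b(r)$ is
open. Together with Lemma \ref{lem:open}, this shows that a very
general point $z'\in C$ belongs to $Z_a(r)\cup Z_b(r)$.

By Proposition \ref{prop:sep}, some section of $\cF_{\ell r}$ vanishes
at $z$ and not at $z'$. It defines an effective $\Q$-Cartier divisor
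$G\sim\ell N$ which is Cartier at $z$, passes through $z$, and does not
contain $C$. Hence
$$
 \ell r\,H\cdot C=G\cdot C\geq\mult_zC,
$$
and we may take $c=1/\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first pass from Seshadri constants to jets. As $Z$ may be singular
and $\cF_m$ need not be locally free, we combine the usual vanishing
argument with the Koszul complex, as in the proof of Skoda's theorem.

\begin{prop}\label{prop:jets}
Let $z_1,\dots,z_s\in Z$ be distinct points and $k_1,\dots,k_s\geq0$
integers. If
$$
 m-1>\sum_i\frac{\kappa+k_i}{\eps(H;z_i)},
$$
then $H^0(Z,\cF_m)\to\bigoplus_i\cF_m/\fm_{z_i}^{k_i+1}\cF_m$ is
surjective.
\end{prop}

\begin{proof}
Let $\pi:Z_1\to Z$ be the blow-up of the points, and write
$\fm_{z_i}\cO_{Z_1}=\cO_{Z_1}(-E_i)$. Put $E=\sum(\kappa+k_i)E_i$. The
hypothesis implies that $(m-1)\pi^*H-E$ is nef and big. Let
$\sigma:Y\to X$ be a log resolution of $(X,\Supp K_X)$ with a morphism
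$g:Y\to Z_1$ over $Z$, and put
$$
 \cG=g_*\cO_Y(K_Y+\lceil(m-1)\sigma^*K_X\rceil).
$$
The divisor in this formula pushes forward to $mK_X$ on $X$. It is at
least $\lfloor m\sigma^*K_X\rfloor$, because $X$ is klt. Hence
$\pi_*\cG=\cF_m$. By Theorem \ref{thm:van} and the Leray spectral
sequence, $H^1(Z,\pi_*\cG(-E))=0$. It remains to see that
$\pi_*\cG(-E)\subset\fm_{z_i}^{k_i+1}\cF_m$ near $z_i$.

Theorem \ref{thm:van}, applied after twisting by sufficiently ample
divisors from $Z$, gives $R^a\pi_*\cG(-jE_i)=0$ for $a>0$ and $j\geq0$.
The fiber $\pi^{-1}(z_i)$ has dimension $\kappa-1$, so $\kappa$ general
elements of $\fm_{z_i}$ generate $\cO(-E_i)$ along it. Their Koszul
complex yields, near this fiber, an exact sequence
$$
 0\to\cG(-(j-\kappa)E_i)\to\cdots\to
 \cG(-(j-1)E_i)^{\oplus\kappa}\to\cG(-jE_i)\to0 .
$$
For $j\geq\kappa$ all its terms are $\pi$-acyclic, and therefore
$$
 \pi_*\cG(-jE_i)\subset\fm_{z_i}\cdot\pi_*\cG(-(j-1)E_i).
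$$
We conclude by using this for $j=\kappa,\dots,\kappa+k_i$.
\end{proof}

Next we compare the index with the multiplicity.

\begin{lem}\label{lem:index}
Let $x$ be a smooth point of $X$ which lies on no rational curve, and
let $z=f(x)$. Then $r_z$ divides $p(n)\mu_x$.
\end{lem}

\begin{proof}
The variety $X$ is not uniruled. By Theorem \ref{thm:inputs}(2) it has
a nonzero global $p$-canonical form $\eta$, and $\divi\eta=f^*G$ for a
$\Q$-Cartier divisor $G$ on $Z$. Near $x$ we have $\divi\eta=\divi u$
for a holomorphic function $u$. Let $S$ be a smooth germ through $x$
such that $(S,x)\to(Z,z)$ is finite of degree $\mu_x$. The norm of
$u|_S$ has divisor $\mu_xG$. So $\mu_xG$ is Cartier at $z$, and
$p\mu_xK_X\sim f^*(\mu_xG)$ is trivial over a neighborhood of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \S\ref{ss:iitaka} we may replace $X$ by a good minimal model, on
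which the given points are smooth and lie on no rational curve. Theorem
\ref{thm:sesh}(a) and Lemma \ref{lem:index} give
$$
 \eps(H;f(x))\geq\frac{c(n,1)}{p(n)\,\mu_x}
$$
for each of them. Since $\kappa+k_i\leq n(k_i+1)$, assertion (ii)
follows from Proposition \ref{prop:jets}, with any integer
$c_n>1+np(n)/c(n,1)$.

Put $m_n=2c_np(n)$, and let $m>0$ be divisible by $m_n\mu_x$. By Lemma
\ref{lem:index}, the sheaf $\cF_m$ is invertible near $f(x)$, and its
pull-back is $\cO_X(mK_X)$ there. By (ii), its global sections generate
the $1$-jets at $f(x)$. This is the first assertion of (i). If
$m_n\mu_y$ also divides $m$, then $m\geq c_n(\mu_x+\mu_y)$, and (ii)
with $s=2$ and $k_1=k_2=0$ gives the second.
\end{proof}

\subsection{The two obstructions occur}

\begin{ex}[Multiple fibers]\label{ex:mult}
Let $C\to Z$ be a cyclic cover of degree $r$ of a curve of genus at
least $2$, totally ramified over some point $z$. Let its group act on
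an elliptic curve $E$ by translations of order $r$, and put
$X=(C\times E)/(\ZZ/r)$. This smooth surface contains no rational curve,
and $X\to Z$ is its Iitaka fibration. Along the fiber over $z$ we have
$\mu_x=r$, and the restriction of $K_X$ to the reduced fiber has order
$r$. So this fiber lies in the base locus of $|mK_X|$ unless $r$
divides $m$. Hence the factor $\mu_x$ in Theorem \ref{thm:main}(i) is
optimal.
\end{ex}

\begin{ex}[Rational curves]\label{ex:rat}
Let $a\geq2$, and let $Y_0$ be the quotient of
$(\mathbf C^2\setminus0)\times\mathbf C^2$ by $\mathbf C^*$ acting with
weights $(a,a+1,-1,-2a-1)$. It contains the rational curve
$C=\PP(a,a+1)$. Its only singularities are two terminal points on $C$,
of types $\frac1a(1,-1,-1)$ and $\frac1{a+1}(1,-1,-1)$. The canonical
sheaf corresponds to weight $1$. So $K_{Y_0}\cdot C=\frac1{a(a+1)}$, and
for $0<m<a$ every section of $mK_{Y_0}$ defined near $C$ vanishes on
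$C$.

The map from $Y_0$ to the affine quotient contracts $C$ to a point $o$,
and is an isomorphism elsewhere. Extend it to a morphism $Y\to Y'$ of
projective threefolds which is an isomorphism outside $C$, with
$Y'\setminus\{o\}$ smooth. Let $X$ be the double cover of $Y$ branched
along the pull-back of a general member of $|2A|$, for $A$ sufficiently
ample on $Y'$. Then $X$ is terminal, $K_X$ is ample, and $X$ contains a
copy of an analytic neighborhood of $C$.

A general point $z$ of this copy of $C$ is smooth, so $r_z=1$. However
$\eps(K_X;z)\leq\frac1{a(a+1)}$, and $z$ is a base point of $|mK_X|$ for
all $0<m<a$. The corresponding point on a resolution has multiplicity
one and is a base point of the same systems. So the hypotheses on
rational curves in Theorems \ref{thm:main} and \ref{thm:sesh} cannot be
removed.
\end{ex}

\end{document}
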